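# Bell Inequality Violation Beyond Every Qudit Bound in Squeezed Atomic Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sufficiently large Bell violation reveals the dimension of the systems that produce it. In atomic ensembles, such tests have so far excluded only qubits, and have required more than 7 dB of squeezing. Here we derive dimension bounds for two-body Bell inequalities in every local dimension, allowing general measurements and shared randomness. For weakly depleted spin-1 condensates, the squeezing needed to exclude qubits falls to 6.4 dB with an explicit witness, and to 5.6 dB in the limit of vanishing depletion. No additional observable is needed. Applied to the witness value reported for a $^{87}$Rb condensate, our bounds raise the certified qutrit fraction from 48% to more than two thirds. For $D$-level atoms, two settings suffice to certify the full dimension $D$. With more settings, squeezing $\xi^2$ at vanishing depletion certifies a mean dimension $(1-\xi^2)D-O(\sqrt{D\ln D})$, and the leading term is optimal.

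*Introduction*—Bell inequalities can bound a Hilbert-space dimension from measurement statistics alone [1]. Those built from one- and two-body correlators [2] scale to large systems. They can be evaluated through collective observables, and have revealed Bell correlations in squeezed ensembles [3,4].

Müller-Rigat *et al.* [5] combined these ideas. They reduced the dimension bound of a three-outcome inequality to a single-party problem, which they solved numerically for qubits. Xu *et al.* [6] then violated this bound with $N\simeq3.1\times10^4$ spin-1 atoms. Their witness satisfies $W\ge1$ for qubits, and the measured $W=0.52(7)$ certifies 48% of the atoms as qutrits. This test requires 7.8 dB of spin-nematic squeezing, or about 7.5 dB if the angle in their Bell operator is optimized. It cannot certify a dimension above three.

Additional settings are known to strengthen two-outcome tests against local hidden variable models (LHVMs) [7–9], but those works give no dimension bounds. Many bases, including Haar-random ones, are also used to bound dimension in steering and measurement simulation [10,11]. Covariances bound the Schmidt number when the measurements are trusted [12].

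In this work, we bound the single-party problem of Ref. [5] by an optimization over classical probability distributions. This makes tests with any number of settings and outcomes tractable. We also introduce a sharper way of counting high-dimensional parties. Together these tools strengthen the spin-1 result and extend it to all dimensions.

*High-dimensional Bell correlations*—We ask whether the statistics of $N$ observers admit a model with local dimensions $d_1,\dots,d_N$. The state and the positive operator-valued measures (POVMs) $\{E_{a|x}\}$ are arbitrary, and both may depend on shared randomness. LHVMs correspond to $d_i=1$.

A *test* consists of a distribution of settings $x$, with average $\mathbb E$, together with a vector $\mathbf f_{a|x}\in\mathbb R^K$ and a number $g_{a|x}$ for each outcome $a$. It defines

$$\mathbf F=\mathbb E\sum_a\mathbf f_{a|x}E_{a|x},\qquad G=\mathbb E\sum_a g_{a|x}E_{a|x}.\tag{1}$$

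We call the test *valid in dimension $d$* if $\mathbf F^2\equiv\sum_kF_k^2\le G$ for all POVMs in dimension at most $d$. If each observer $i$ uses a test valid in dimension $d_i$, then

$$B=\sum_i\langle G^{(i)}\rangle+\sum_{i\ne j}\langle\mathbf F^{(i)}\!\cdot\mathbf F^{(j)}\rangle\ge0.\tag{2}$$

Indeed, as in Ref. [5], $B=\langle(\sum_i\mathbf F^{(i)})^2\rangle+\sum_i\langle G^{(i)}-\mathbf F^{(i)2}\rangle$. Inequality (2) is linear in one- and two-body probabilities.

*Multimode squeezing*—Consider identical atoms with $D=K+1$ levels $|0\rangle,|e_1\rangle,\dots,|e_K\rangle$. Let $X_k=|0\rangle\langle e_k|+|e_k\rangle\langle0|$ and $\hat X_k=\sum_iX_k^{(i)}$. We define the squeezing, depletion and visibility as

$$\xi^2=\frac{\sum_k\langle\hat X_k^2\rangle}{KN},\qquad \epsilon=1-\frac{\langle\hat N_0\rangle}{N},\qquad v=1-\xi^2-\frac{K-1}{K}\epsilon.\tag{3}$$

For spin 1, $\hat X_1$ and $\hat X_2$ are the nematic operators $\hat Q_{xz}$ and $\hat Q_{yz}$. The witness of Ref. [6] is $W=W_{\rm non}+W_{\rm lin}$, with $W_{\rm non}=6\xi^2$ and $W_{\rm lin}=5\epsilon$.

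We call $v_d$ a *threshold* if some test valid in dimension $d$ has $F_k=X_k$ and $\langle G\rangle=Kv_d$ for suitable measurements on the atoms. In the Supplemental Material (SM) we show that any model of the atomic statistics obeys

$$v\le\frac1N\sum_iv_{d_i}.\tag{4}$$

Thus $v>v_d$ excludes $N$ parties of dimension $d$.

The count becomes sharper when the parties suspected of being low-dimensional receive their own test and weight. For $v>v_d$, the number $N_d$ of parties with $d_i\le d$ satisfies

$$N_d\le N\,\frac{(1-v)\,v_d}{v\,(1-v_d)}+1.\tag{5}$$

As in Refs. [3–6], inferring $v$ relies on calibrated collective measurements. A violation shows that the state would violate Eq. (2) under local measurements. It is not a loophole-free Bell test.

*Certification of qutrit Bell correlations*—The inequality of Refs. [5,6] uses two settings related by a half turn about the quantization axis. A qubit model can align its one excited level with these settings. We remove this advantage by including all rotations about the axis. This gives the threshold (see SM)

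$$v_2=\frac{187+207\epsilon}{243}.\tag{6}$$

Equivalently, every qubit model satisfies

$$W_{\rm non}+\frac{73}{45}W_{\rm lin}\ge\frac{112}{81}\simeq1.38.\tag{7}$$

This is stronger than $W\ge1$ whenever $W_{\rm lin}<0.61$. At negligible depletion it is violated by 6.4 dB of squeezing.

We now apply these bounds to the values printed in Ref. [6]. For $W=0.52$, Eqs. (5) and (6) give

$$N_2\le0.332\,N+1,\tag{8}$$

however $W$ is split between its two terms. More than two thirds of the atoms therefore need a dimension of at least three. At negligible depletion, propagating the reported uncertainty gives $68(5)\%$, compared with $48(7)\%$.

Ref. [6] also reports $W_{\rm non}=0.9(2)$ and $W_{\rm lin}\approx0$ after 50 ms of spin mixing. That point is compatible with $W\ge1$, but lies about two standard deviations below the bound (7).

Like the count stated in Ref. [6], Eq. (8) concerns parties with given local dimensions. The linear count of Ref. [6] also bounds the mean number of qutrits in a mixture where their positions change between runs. We do not claim two thirds for that quantity.

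A second test, with two nearly balanced outcomes and one rare outcome, does better at very small depletion:

$$v_2=\frac{13}{18}+O(\epsilon^{1/3}).\tag{9}$$

Any $\xi^2<5/18$ (5.6 dB) thus excludes qubits once $\epsilon$ is small enough. For ideal spin mixing at fixed squeezing, $\epsilon=O(1/N)$.

*Certification of higher dimensions*—Take two settings with $D$ outcomes each and POVMs $\{A_a\}$, $\{A'_a\}$. For local dimension at most $d$ we prove

$$\sum_{i\ne j}\sum_a\big\langle(A_a-A'_a)^{(i)}(A_a-A'_a)^{(j)}\big\rangle\ge-N\big[4(1-t)+dt^2\big],\tag{10}$$

where $t=\min(2/d,\,2-\sqrt2)$. For $4\le d\le D$ the bound is $-4N(1-1/d)$, and it is tight to leading order in $N$. The corresponding thresholds are

$$v_d=\frac{D}{D-1}\Big(1-t+\frac{dt^2}{4}\Big).\tag{11}$$

Since $v_{D-1}<1$ for every $D\ge3$, finite squeezing certifies the full dimension. For spin-2 atoms at negligible depletion, dimensions three, four and five are certified by 5.8, 8.0 and 12.1 dB. Ref. [8] discusses how to squeeze all modes of such a condensate.

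Averaging over all orientations of these measurements gives

$$v_d=\frac{d+2\sqrt{d\ln D}+2\ln D}{D-1}.\tag{12}$$

By Eq. (4) and concavity, the mean dimension $\bar d=\sum_id_i/N$ obeys

$$\bar d\ge(D-1)v-2\sqrt{D\ln D}-2\ln D.\tag{13}$$

Arbitrarily weak squeezing therefore certifies any prescribed dimension if it extends over enough modes.

Conversely, atoms confined to $d$ levels can approach $v=(d-1)/(D-1)$ with $\epsilon\to0$ as $N\to\infty$. No criterion based on $\xi^2$ and $\epsilon$ can improve the leading term of Eq. (13), even with trusted measurements.

*Conclusions*—We have derived many-body Bell dimension witnesses for every local dimension. They draw a stronger conclusion from existing spin-1 data, and are asymptotically optimal for atoms with many levels. The exact spin-1 threshold remains open. For large $N$ and vanishing depletion, our results place it between 3.0 and 5.6 dB.

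---

# Supplemental Material

## I. Bell inequality and dimension witness

### A. Counting parties: derivation of Eqs. (4) and (5)

The state of identical atoms is permutation invariant. Since $\sum_kX_k^2=1+(K-1)|0\rangle\langle0|$, Eq. (3) gives

$$\langle\mathbf X^{(i)}\!\cdot\mathbf X^{(j)}\rangle=-\frac{Kv}{N-1},\qquad i\ne j.$$

The rescaling $(\mathbf f,g)\to(w\mathbf f,w^2g)$ preserves validity. Give party $i$ a test with threshold $v^{(i)}$, rescaled by $w_i$. Then Eq. (2) reads

$$\sum_iw_i^2\Big(v^{(i)}+\frac{v}{N-1}\Big)\ge\frac{v}{N-1}\Big(\sum_iw_i\Big)^2.$$

The choice $w_i=1$ gives Eq. (4). For $v>0$, the choice $w_i=[v^{(i)}+v/(N-1)]^{-1}$ gives

$$\sum_i\frac{v}{v+(N-1)v^{(i)}}\le1.\tag{S1}$$

Set $v^{(i)}=v_d$ for the $N_d$ low-dimensional parties. Set $v^{(i)}=1$ for the others, which is a threshold in every dimension (Sec. III B). Solving Eq. (S1) yields

$$N_d\le N\frac{(1-v)v_d}{v(1-v_d)}+\frac{(1-v)(v-v_d)}{v(1-v_d)}.$$

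The last term is at most one for $v>v_d$, which proves Eq. (5).

### B. Dimension bounds

Fix a unit vector $\psi\in\mathbb C^d$ and write $p_a=\langle\psi|E_{a|x}|\psi\rangle$. For each setting, let $\bar{\mathbf f}$ and $\Sigma$ be the mean and covariance matrix of $\mathbf f_a$ under $p$. Let $r=\min(d-1,K)$.

**Lemma.** There are orthonormal vectors $u_1,\dots,u_r\in\mathbb C^K$, independent of the setting, such that

$$\langle\psi|\mathbf F^2|\psi\rangle\le|\mathbb E\bar{\mathbf f}|^2+\sum_{j=1}^r\Big(\mathbb E\sqrt{u_j^\dagger\Sigma u_j}\Big)^2.\tag{S2}$$

In particular, with eigenvalues in decreasing order,

$$\langle\psi|\mathbf F^2|\psi\rangle\le|\mathbb E\bar{\mathbf f}|^2+\sum_{j=1}^r\lambda_j(\mathbb E\Sigma).\tag{S3}$$

*Proof.* Define $Tu=(1-|\psi\rangle\langle\psi|)\sum_ku_kF_k\psi$. Then $\langle\mathbf F^2\rangle=|\mathbb E\bar{\mathbf f}|^2+\operatorname{tr}T^\dagger T$. Since $T$ has rank at most $r$, we have $\operatorname{tr}T^\dagger T=\sum_{j\le r}\|Tu_j\|^2$ for some orthonormal $u_j$.

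For a unit vector $\chi\perp\psi$ we have $\sum_a\langle\chi|E_a|\psi\rangle=0$, so

$$\langle\chi|Tu\rangle=\mathbb E\sum_a u\cdot(\mathbf f_a-\bar{\mathbf f})\,\langle\chi|E_a|\psi\rangle.$$

Now use $|\langle\chi|E_a|\psi\rangle|^2\le p_a\langle\chi|E_a|\chi\rangle$ and $\sum_a\langle\chi|E_a|\chi\rangle=1$, as in Fisher-information bounds [13]. The Cauchy–Schwarz inequality gives $\|Tu\|\le\mathbb E\sqrt{u^\dagger\Sigma u}$, proving Eq. (S2). Equation (S3) follows from Jensen's inequality and Ky Fan's maximum principle. ∎

### C. Finitely many settings

Continuous settings are only a convenience. Partition them into finitely many cells, and assign to each cell the mean values of $\mathbf f$ and $g$ over it. A strategy for this finite test is a piecewise constant strategy for the continuous one, so validity is inherited.

The atomic measurements below depend continuously on the setting. At fixed $N$, every strict violation therefore survives a sufficiently fine partition.

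## II. Qubit bounds

For a real vector $\mathbf z$, write $|\mathbf z\rangle=\sum_kz_k|e_k\rangle$. In this section $K=2$. A setting is a uniformly rotated orthonormal pair $(\mathbf n,\mathbf m)$, and the outcomes are $+,-,0$. The atoms are measured in the basis

$$|\phi_\pm\rangle=\frac{c|0\rangle+s|\mathbf n\rangle\pm|\mathbf m\rangle}{\sqrt2},\qquad|\phi_0\rangle=s|0\rangle-c|\mathbf n\rangle,$$

with $c^2+s^2=1$.

Our vectors $\mathbf f_a$ are odd under $(\mathbf n,\mathbf m)\to(-\mathbf n,-\mathbf m)$, so only the odd parts of the projectors contribute to $\mathbf F$. These are

$$(E_+-E_-)_{\rm odd}=c\,\mathbf m\cdot\mathbf X,\qquad(E_++E_-)_{\rm odd}=-(E_0)_{\rm odd}=cs\,\mathbf n\cdot\mathbf X.\tag{S4}$$

We also have

$$\langle\mathbb EE_0\rangle=s^2(1-\epsilon)+c^2\epsilon/2.\tag{S5}$$

### A. Derivation of Eq. (6)

Take $\mathbf f_\pm=(\mathbf n\pm\mathbf m)/\sqrt2$ and $\mathbf f_0=0$. We prove below that all qubit POVMs satisfy

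$$\mathbf F^2\le G=0.03+\mu\,\mathbb E(E_++E_-),\qquad\mu=0.54.\tag{S6}$$

For the atoms choose $c=3/5$ and $s=4/5$. Equation (S4) gives $\mathbf F=\kappa\mathbf X$ with $2\kappa^2=c^2(1+s)^2/4=0.2916$. Equation (S5) gives $\langle G\rangle=0.2244+0.2484\epsilon$. The ratio $\langle G\rangle/2\kappa^2$ is Eq. (6).

*Reduction to one parameter.* The test is invariant under rotations and reflections of the plane, up to relabeling. Choose axis 1 along the leading eigenvector of $\mathbb E\Sigma$, and orient axis 2 so that $Y\equiv\mathbb E\bar f_2\ge0$. Write $\mathbf f_\pm=(\sin\theta_\pm,\cos\theta_\pm)$, with $\theta_\pm=\varphi\pm\pi/4$ and $\varphi$ uniform. By Eq. (S3), it suffices to show that

$$J=Y^2+\mathbb E\sum_\pm p_\pm(\sin^2\theta_\pm-\mu)-\operatorname{Var}_\varphi(\bar f_1)\le0.03$$

for all outcome distributions $p(\cdot|\varphi)$.

Average $p$ with its mirror image under $f_1\to-f_1$. This preserves the first two terms and, by convexity, does not increase the variance. We may thus assume $\mathbb E\bar f_1=0$.

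Put $k(\theta)=\sin^2\theta+2Y\cos\theta-\mu$ and $k_\pm=k(\theta_\pm)$. Then

$$J\le\Psi(Y)-Y^2,\qquad\Psi(Y)=\frac1\pi\int_0^\pi M(\varphi)\,d\varphi,$$

$$M=\max_{p_\pm\ge0,\;p_++p_-\le1}\Big[p_+k_++p_-k_--(p_+\sin\theta_++p_-\sin\theta_-)^2\Big].$$

The function $\Psi$ is convex, being an average of maxima of affine functions of $Y$. Moreover,

$$Y\le Y_*\equiv\mathbb E\max_af_{a,2}=\frac{1+1/\sqrt2}{\pi}<0.544,$$

and the slope of $\Psi$ is at most $2Y_*$.

*Pointwise bounds.* Define $L(\theta)=\max_{0\le p\le1}[pk(\theta)-p^2\sin^2\theta]$. It vanishes on $[3\pi/4,\pi]$. From $-z^2\le\tau^2-2\tau z$ we have, for every real $\tau$,

$$M\le\tau^2+\max(0,\;k_+-2\tau\sin\theta_+,\;k_--2\tau\sin\theta_-).\tag{S7}$$

We distinguish three ranges. Below, $C\ge S\ge0$ and $C^2+S^2=1$.

(i) For $\pi/4\le\varphi\le3\pi/4$, both sines are nonnegative. Dropping the cross term gives $M\le L(\theta_+)+L(\theta_-)$.

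(ii) For $3\pi/4\le\varphi\le\pi$, we have $\sin\theta_-=C$ and $\sin\theta_+=-S$, and both cosines are nonpositive. Take $\tau=\max(k_-,0)/2C$. Since $\mu>1/2$,

$$k_++2\tau S\le S^2-\mu+\max(C^2-\mu,0)<0.$$

Hence $M\le\tau^2=L(\theta_-)$.

(iii) For $0\le\varphi\le\pi/4$, we have $\mathbf f_+=(C,S)$ and $\mathbf f_-=(-S,C)$. The quantity

$$\Delta=Sk_++Ck_-=2Y-\sqrt2\cos\varphi\,\big(\mu+\tfrac12-\cos^2\varphi\big)$$

decreases with $\varphi$ and ends at $2Y-\mu$. Let $\varphi_0$ be the largest angle in this range with $\Delta\ge0$, or zero if there is none.

Where $\Delta\ge0$, take $\tau=(k_+-k_-)/[2(C+S)]$. The last two entries in Eq. (S7) both equal $\Delta/(C+S)$, and we obtain

$$M\le H(\varphi)\equiv\sqrt2Y\cos\varphi+\tfrac12\cos^2\varphi+Y^2\tan^2\varphi-\mu.$$

Where $\Delta<0$, we have $2Y<\mu$, so $k_+-k_-=(C-S)(C+S-2Y)\ge0$. Take $\tau=\max(k_+,0)/2C$. The last entry in Eq. (S7) is $\Delta/C$ if $k_+\ge0$, and $k_-$ otherwise. It is negative in both cases, so $M\le L(\theta_+)$.

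Adding the three ranges gives $\pi\Psi\le I_1+I_2+I_3$, where

$$I_1=\int_0^{\varphi_0}H\,d\varphi,\qquad I_2=\int_{\varphi_0+\pi/4}^{\pi}L\,d\theta,\qquad I_3=\int_0^\pi L\,d\theta.$$

*Evaluation.* All three integrals are elementary. First,

$$I_1=\sqrt2Y\sin\varphi_0+\big(\tfrac14-\mu-Y^2\big)\varphi_0+\tfrac18\sin2\varphi_0+Y^2\tan\varphi_0.$$

Next, $L=k^2/(4\sin^2\theta)$ on an interval $[\theta_1,\theta_2]$, where it has the primitive

$$\frac14\Big[\big(\tfrac12-2\mu-4Y^2\big)\theta-\tfrac14\sin2\theta+4Y\sin\theta+\frac{4Y\mu-(4Y^2+\mu^2)\cos\theta}{\sin\theta}\Big].$$

The endpoints and the remaining values of $L$ are as follows:

- We have $\cos\theta_2=Y-\sqrt{Y^2+1-\mu}$, and $L=0$ above $\theta_2$.
- If $2Y<\mu$, then $\cos\theta_1=Y+\sqrt{Y^2+1-\mu}$, and $L=0$ below $\theta_1$.
- If $2Y>\mu$, then $\cos\theta_1=\sqrt{Y^2+1+\mu}-Y$, and $L=2Y\cos\theta-\mu$ below $\theta_1$.

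Substitution gives the following values. The last column is rounded upward.

| $Y$ | $\varphi_0$ | $\theta_1$ | $\theta_2$ | $I_1$ | $I_2$ | $I_3$ | $\Psi\le$ |
|---|---|---|---|---|---|---|---|
| 0 | 0 | 0.825 | 2.316 | 0 | 0.0430 | 0.0430 | 0.0274 |
| 0.10 | 0.338 | 0.667 | 2.196 | 0.0272 | 0.0391 | 0.0467 | 0.0360 |
| 0.20 | 0.577 | 0.434 | 2.103 | 0.1042 | 0.0249 | 0.0604 | 0.0604 |
| 0.35 | $\pi/4$ | 0.350 | 1.997 | 0.2735 | 0.0090 | 0.1769 | 0.1463 |
| 0.50 | $\pi/4$ | 0.577 | 1.920 | 0.4509 | 0.0070 | 0.4039 | 0.2744 |

By convexity, $\Psi$ lies below the chords through these points. Maximizing each chord minus $Y^2$ bounds $J$ on the four intervals by $0.0293$, $0.0265$, $0.0279$ and $0.0298$. For $Y\ge1/2$, the slope bound gives $J\le0.0244+(Y_*-1/2)^2<0.027$. This proves Eq. (S6). ∎

### B. Derivation of Eq. (8)

If $6\xi^2+5\epsilon=0.52$, then $0\le\epsilon\le0.104$ and $v=(2.74+\epsilon)/3>v_2$. The coefficient of $N$ in Eq. (5) is

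$$q=\frac{(0.26-\epsilon)(187+207\epsilon)}{(2.74+\epsilon)(56-207\epsilon)}.$$

The inequality $q\le0.332$ is equivalent to

$$2.32208-36.53176\,\epsilon+138.276\,\epsilon^2\ge0.$$

The left side decreases on $[0,0.104]$ and exceeds $0.018$ at the endpoint. At $\epsilon=0$ one has $q=0.317$.

### C. Derivation of Eq. (9)

Take $\mathbf f_\pm=\pm\mathbf m$ and $\mathbf f_0=-b\,\mathbf n$, with $b>0$. We prove that all qubit POVMs satisfy

$$\mathbf F^2\le G=\tfrac{13}{16}+\big(\tfrac{13}{20}b^2+6b+49\big)\,\mathbb EE_0.\tag{S8}$$

For the atoms, Eq. (S4) gives $\mathbf F=\tfrac c2(1+bs)\mathbf X$. With $b=5/(4s)$, Eq. (S5) yields

$$v_2=\frac{32}{81c^2}\Big[\frac{13}{16}+\frac{65}{64}+O\big(s+\epsilon/s^2\big)\Big].$$

The choice $s=\epsilon^{1/3}$ gives Eq. (9).

To prove Eq. (S8), fix $\psi$ and write $A=p_+-p_-$, $\bar p=\mathbb Ep_0$ and $\rho=b\sqrt{\bar p}$.

*Case $\rho>7$.* The components of $\sqrt2\,\mathbf m$ are orthonormal functions of the setting, as are those of $\sqrt2\,\mathbf n$. Also $\|(E_+-E_-)\psi\|\le1$ and $\|E_0\psi\|^2\le p_0$. Bessel's inequality and the triangle inequality give

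$$\langle\mathbf F^2\rangle\le\tfrac12(1+\rho)^2\le\tfrac{13}{16}+\tfrac{13}{20}\rho^2.$$

*Case $\rho\le7$.* Apply Eq. (S2), and let $U=\operatorname{Re}u_1u_1^\dagger$. This matrix is positive semidefinite with unit trace. Its entries in the frame $(\mathbf n,\mathbf m)$ satisfy $|U_{nm}|\le1/2$, so

$$u_1^\dagger\Sigma u_1=\operatorname{tr}U\Sigma\le(1-A^2)U_{mm}+b^2p_0U_{nn}+bp_0.$$

Let $\theta$ be the angle between $\mathbf m$ and the leading eigenvector of $U$. Define

$$h=\tfrac{20}{13}\big(1-\tfrac35\cos2\theta\big),\qquad\gamma=\max\big(hU_{mm},\tfrac{20}{13}U_{nn}\big)\ge\tfrac4{13}.$$

Direct integration gives $\mathbb E[1/h]=13/16$ and $\mathbb E[h\,\mathbf m\mathbf m^T]=\operatorname{diag}(7/13,1)$.

We claim that $\mathbb E\gamma\le1$. By convexity in $U$, it suffices to check $U=\operatorname{diag}(1,0)$ and $U=\operatorname{diag}(\frac12,\frac12)$. In the former case, the first entry of the maximum dominates exactly when $\cos2\theta\ge0$. The two averages are

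$$\tfrac{20}{13}\Big(\tfrac{17}{40}+\tfrac{7}{10\pi}\Big)<0.997,\qquad\tfrac{10}{13}\Big(1+\tfrac{3}{5\pi}\Big)<0.917.$$

The Cauchy–Schwarz inequality with weight $\gamma$ now gives

$$\big(\mathbb E\sqrt{\operatorname{tr}U\Sigma}\big)^2\le\mathbb E\frac{1-A^2}{h}+\big(\tfrac{13}{20}b^2+\tfrac{13}{4}b\big)\bar p.$$

With weight $h$ it gives $|\mathbb E[A\mathbf m]|^2\le\mathbb E[A^2/h]$. Since $|\mathbb E[A\mathbf m]|\le1$ and $b^2\bar p\le49$,

$$|\mathbb E\bar{\mathbf f}|^2\le\big(|\mathbb E[A\mathbf m]|+b\bar p\big)^2\le\mathbb E\frac{A^2}{h}+(2b+49)\bar p.$$

Adding the last two bounds proves Eq. (S8). ∎

## III. Qudit bounds

Let $\mathbf z_1,\dots,\mathbf z_D\in\mathbb R^K$ form a regular simplex, with $\mathbf z_a\cdot\mathbf z_b=D\delta_{ab}-1$ and $\sum_a\mathbf z_a\mathbf z_a^T=D\,\mathbb 1$. A setting is an orthogonal matrix $O$, and $\mathbf f_{a|O}=O\mathbf z_a$.

The atoms are measured in the orthonormal basis $(|0\rangle+|O\mathbf z_a\rangle)/\sqrt D$. If $O$ and $-O$ are equally likely, only the parts $O\mathbf z_a\cdot\mathbf X/D$ of the projectors contribute, and $\mathbf F=\mathbf X$.

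### A. Two settings: derivation of Eqs. (10) and (11)

For effects $0\le A,A'\le1$ and $0\le t\le2-\sqrt2$, we claim

$$(A-A')^2\le2(1-t)(A+A')+\tfrac12t^2\operatorname{tr}(A+A').\tag{S9}$$

In any state, the left side is convex in $(A,A')$ and the right side is linear. It therefore suffices to consider projectors.

- If both are nonzero, $Z=A+A'$ has trace at least two. The claim follows from $(A-A')^2=2Z-Z^2$ and $(Z-t)^2\ge0$.
- If exactly one is nonzero, the claim reduces to $2t-1\le t^2/2$, which holds for $t\le2-\sqrt2$.
- If both vanish, the claim is trivial.

Summing Eq. (S9) over outcomes gives $\sum_a(A_a-A'_a)^2\le4(1-t)+dt^2$. Equation (2) then gives Eq. (10). For the settings $O=\pm\mathbb 1$ one has $\mathbf F^2=\frac D4\sum_a(A_a-A'_a)^2$, which gives Eq. (11).

For tightness, use $d$-level atoms and their simplex measurements, leaving the other outcomes unused. The left side of Eq. (10) is then $-4N(1-1/d)v$. By Sec. III C with $D=d$, $v$ can approach one as $N\to\infty$.

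### B. All orientations: derivation of Eq. (12)

Let $O$ be Haar distributed. In Eq. (S3), let $P$ project onto the span of $\mathbb E\bar{\mathbf f}$ and the $r$ leading eigenvectors of $\mathbb E\Sigma$. Its rank is at most $d$, and it does not depend on $O$. Hence

$$\langle\mathbf F^2\rangle\le|P\,\mathbb E\bar{\mathbf f}|^2+\operatorname{tr}(P\,\mathbb E\Sigma)\le\mathbb E\sum_ap_a|P\mathbf f_a|^2\le\mathbb E\max_a|PO\mathbf z_a|^2.\tag{S10}$$

The right side never exceeds $K$, so 1 is a threshold in every dimension.

Each $O\mathbf z_a$ is uniform on the sphere of radius $\sqrt K$. A standard Gaussian vector is such a vector times an independent factor $R$ with $\mathbb ER^2=1$. Jensen's inequality in $R^2$ therefore gives, for $0<t<1/2$,

$$\mathbb E\,e^{t|PO\mathbf z_a|^2}\le(1-2t)^{-d/2}.$$

Bound the maximum by the logarithm of a sum of exponentials, and use $-\frac12\ln(1-2t)\le t+t^2/(1-2t)$ as in Ref. [14]. This yields

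$$\mathbb E\max_a|PO\mathbf z_a|^2\le\frac{\ln D}{t}+d+\frac{dt}{1-2t}.$$

At $1/t=2+\sqrt{d/\ln D}$, the right side equals $d+2\sqrt{d\ln D}+2\ln D$. Taking $G$ equal to this constant proves Eq. (12). ∎

### C. Limits of any witness

Fix $\eta>0$. Truncating a squeezed vacuum gives a state of $d-1$ bosonic modes with a bounded number of excitations and $\langle(a_k+a_k^\dagger)^2\rangle\le\eta$ in each mode. Place these excitations in the levels $|e_1\rangle,\dots,|e_{d-1}\rangle$, and put the remaining atoms in $|0\rangle$.

As $N\to\infty$, we have $\epsilon\to0$ and $\langle\hat X_k^2\rangle/N\to\langle(a_k+a_k^\dagger)^2\rangle$. The latter equals one for each empty mode. Therefore

$$\lim_{N\to\infty}v\ge(1-\eta)\frac{d-1}{D-1}.$$

Every atom is confined to a $d$-dimensional subspace, so all local measurement statistics have a model of dimension $d$. This establishes the optimality of the leading term in Eq. (13). For $D=3$ and $d=2$ it gives $\xi^2\to1/2$, the 3.0 dB limit quoted in the main text.
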